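\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dw}{\frac{dw}{w}}

\title{Sharp moment, tail and spatial estimates for the\\ stochastic heat equation in the sublinear regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic heat equation whose diffusion coefficient grows at most linearly. We prove a moment bound for all rough initial data and all noises satisfying Dalang's condition, with no concavity assumption. For nonnegative solutions with flat initial data, we then obtain two-sided estimates for the tails, the moments and the spatial maximum in terms of a single rate function. The tail and moment estimates are uniform in time and cover Riesz kernels and every noise in dimension one. This sharpens the upper bounds of Chen and Xia and supplies the lower bounds that they left open. No uniqueness of solutions is used.
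\end{abstract}

\section{Introduction}

Consider the \emph{stochastic heat equation} (SHE)
\begin{equation}\label{SHE}
\partial_tu(t,x)=\tfrac12\Delta u(t,x)+\rho(u(t,x))\dot W(t,x),\quad t>0,\ x\in\R^d,\qquad u(0,\cdot)=\mu,
\end{equation}
where $\dot W$ is a centered Gaussian noise with covariance $\delta_0(t-s)f(x-y)$. Zeldovich \emph{et al.}~\cite{Z} observed that sublinear growth of $\rho$ should weaken intermittency. Chen and Xia~\cite{CX} quantified this when $|\rho|$ is concave near $\pm\infty$. For bounded initial data and $t\ge1$, their main theorem gives
\begin{equation}\label{CXb}
\|u(t,x)\|_p^2\le C F^{-1}(Cp\,h(t)),\qquad F(z^2)=\frac{z^2}{4(\rho(z)^2+\rho(-z)^2)},
\end{equation}
with $h$ as in \eqref{kh} below. They deduced upper bounds for the tails and the spatial maximum. They also noted that \eqref{CXb} is not sharp for $\rho(u)=\sqrt u$, and they left open the lower bounds and the removal of a condition that excludes $\mu=\delta_0$ when $d\ge2$.

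Matching bounds are known in special cases. Conus \emph{et al.}~\cite{CJK,CJKS} treated bounded and linear $\rho$; see~\cite{XC} for exact constants in the linear case. Hu \emph{et al.}~\cite{HWXZ} found the order of the integer moments and tails of super-Brownian motion, where $\rho(u)=\sqrt u$. For the same process, Mueller and Pu~\cite{MP} bounded the spatial maximum from below, assuming a regularity property of the law of $u(t,0)$. Our aim is to find the correct orders for general $\rho$.

Let $p_t$ be the heat kernel and $P_t$ the heat semigroup of $\frac12\Delta$. Write $u_s=u(s,\cdot)$, $u_0=\mu$, $\cJ_+(t,x)=P_t|\mu|(x)$, and
\begin{equation}\label{kh}
\langle\phi,\psi\rangle_f=\iint\phi(y)\psi(y')f(y-y')\,dy\,dy',\qquad k(t)=|p_t|_f^2,\qquad h(t)=\int_0^tk(s)\,ds,
\end{equation}
where $|\phi|_f^2=\langle\phi,\phi\rangle_f$. The following is assumed throughout.

\begin{hypothesis}\label{H0}
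The correlation $f$ is a nonzero, nonnegative and nonnegative-definite tempered measure with $h(t)<\infty$ (Dalang's condition~\cite{Da}). The Borel function $\rho\not\equiv0$ has at most linear growth. The signed measure $\mu$ satisfies $\cJ_+(t,x)<\infty$ for all $t>0$ and $x\in\R^d$.
\end{hypothesis}

A \emph{solution} is a predictable field, on any filtered space carrying the noise, such that $\|u(t,x)\|_2/(1+\cJ_+(t,x))$ is bounded on bounded time intervals and, in the sense of Walsh~\cite{Wa},
\[
u(t,x)=P_t\mu(x)+\int_0^t\!\int_{\R^d}p_{t-s}(x-y)\rho(u(s,y))\,W(ds,dy).
\]
For Lipschitz $\rho$, the usual solution is of this kind~\cite[Theorem 1.7]{CH}. The coefficient enters our bounds only through
\[
\lambda(w)=\sup_{v\in\R}\frac{|\rho(v)|}{w\vee|v|},\qquad w>0 .
\]
Note that $\lambda(w)$ is nonincreasing and $w\lambda(w)$ is nondecreasing. For $q,t,J>0$, set
\[
\tau_q(w)=\sup\{r>0:q\lambda(w)^2h(r)\le1\},\qquad
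\Theta_q(t,J)=\sup\Big\{z\ge J:\int_J^z\tau_q(w)\dw\le t\Big\}.
\]
When $\tau_q$ is finite, $\Theta_q(\cdot,J)$ solves $\Theta'=\Theta/\tau_q(\Theta)$ with $\Theta(0)=J$.

\begin{theorem}[Moment bound]\label{T1}
Let $u$ be a solution, $p\ge2$, $t>0$, $x\in\R^d$, and let $J\ge\cJ_+(t,x)$ be positive. Then
\[
\|u(t,x)\|_p\le144\,\Theta_{64p}(3t,J).
\]
If $\mu$ and $u$ are nonnegative, then moreover $\E[u(t,x)^p]\le144^p\,J\,\Theta_{64p}(3t,J)^{p-1}$.
\end{theorem}

For lower bounds, $\rho$ must be comparable to its envelope, and the noise must have some regularity across scales.

\begin{hypothesis}\label{Hrho}
There is $c_0>0$ such that $\rho(v)\ge c_0\lambda(K)(v\wedge K)$ for all $v\ge0$ and $K\ge1$.
\end{hypothesis}

\begin{hypothesis}\label{Hf}
There are $\Lambda\ge1$ and $T\in(0,\infty]$ such that $h(r)\le\Lambda rk(r)$ for $0<r\le T$.
\end{hypothesis}

Hypothesis~\ref{Hrho} holds if $\rho$ is even and comparable on $\R_+$ to a nonnegative concave function, as in the examples of~\cite{CX}. Hypothesis~\ref{Hf} holds with $T=\infty$ for \emph{every} $f$ when $d=1$, because $\sqrt r\,k(r)$ is then nondecreasing. It also holds with $T=\infty$ for Riesz kernels in any dimension, and with any finite $T$ for bounded $f$. When it is assumed with $T<\infty$, we redefine $h(r)=h(T)r/T$ for $r>T$. This can only increase $h$.

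Put $L_t=\Theta_1(t,1)$. Define the rate function by $I(t,z)=0$ for $z\le1$ and otherwise by
\begin{equation}\label{I}
I(t,z)=\inf\Big\{\int_1^z(q(w)-1)\dw\ :\ q\ge1\text{ measurable},\ \int_1^z\tau_{q(w)}(w)\dw\le t\Big\}.
\end{equation}
It vanishes for $z\le L_t$. Set $\cM_p(t)=\sup_{z\ge1}z^{p-1}e^{-I(t,z)}$. Below, $c$ and $C$ are positive constants depending only on $d$, $f$, $\rho$ and the constants in the hypotheses. Dependence on $t$ is shown by a subscript.

\begin{theorem}[Tails and moments]\label{T2}
Assume Hypotheses~\ref{Hrho} and~\ref{Hf}, and let $u$ be a nonnegative solution with $\mu\equiv1$. The following hold for all $t\le T$ and $x\in\R^d$.
\begin{enumerate}[(i)]
\item For $z\ge1$, $\ c\,e^{-I(ct,Cz)}\le\E(u(t,x)-z)_+\le Ce^{-I(Ct,cz)}$.
\item For $z\ge L_{Ct}$, the same bounds hold for $z\,\P(u(t,x)>z)$.
\item For $p>1$, $\ c^p\cM_p(ct)\le\E[u(t,x)^p]\le C^p\cM_p(Ct)$.
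\end{enumerate}
\end{theorem}

The spatial maximum $S_R=\sup_{|x|\le R}u(t,x)$ calls for one more condition.

\begin{hypothesis}\label{HS}
For some $\eta\in(0,1)$, $h(r)=O(r^\eta)$ as $r\downarrow0$ and $k(r)=O(r^{-\eta})$ as $r\to\infty$.
\end{hypothesis}

The first part follows from Hypothesis~\ref{Hf}, or from the improved Dalang condition used in~\cite{CX}. The second says that correlations decay. Some decay is needed, as $f\equiv1$ shows.

\begin{theorem}[Spatial asymptotics]\label{T3}
In the setting of Theorem~\ref{T2}, assume Hypothesis~\ref{HS}, and let $Z(t,\ell)=\sup\{z:I(t,z)\le\ell\}$. For each $t\le T$, almost surely for all large $R$,
\[
cZ(ct,\log R)\le S_R\le CZ(Ct,\log R).
\]
\end{theorem}

The last theorem needs neither Hypothesis~\ref{Hf} nor nonnegativity of $u$. It concerns coefficients that are sublinear by a power: for some $C_0,\delta>0$,
\begin{equation}\label{poly}
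\lambda(aw)\le C_0a^{-\delta}\lambda(w)\qquad\text{for all }a,w\ge1 .
\end{equation}
Write $\zeta(a)=\inf\{z\ge1:a\lambda(z)^2\le1\}$. Under \eqref{poly}, $\zeta(2a)\le C\zeta(a)$.

\begin{theorem}[General noise]\label{T4}
Assume Hypothesis~\ref{Hrho}, \eqref{poly}, and $\rho\ge0$ on $\R$. Let $u$ be any solution with $\mu\equiv1$, and let $t>0$. For all $x$ and all $z\ge C_t$,
\[
\frac{c}{\lambda(z)^2h(t)}\le-\log\P(u(t,x)>z)\le\frac{C}{\lambda(z)^2h(t)} .
\]
Under Hypothesis~\ref{HS}, almost surely $c\,\zeta(h(t)\log R)\le S_R\le C\zeta(h(t)\log R)$ for all large $R$.
\end{theorem}

For $\rho(u)=|u|^\alpha$ with $0\le\alpha<1$, this gives $S_R\asymp(h(t)\log R)^{1/(2(1-\alpha))}$, as predicted in~\cite{CX}.

Section~\ref{S2} comments on the results and the method, and Section~\ref{S3} contains the proofs. Section~\ref{S4} evaluates the bounds in examples. Appendix~\ref{SA} shows that Hypothesis~\ref{Hf} cannot be dropped from Theorem~\ref{T2}.

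\section{Remarks and strategy of the proof}\label{S2}

\paragraph{Comparison with earlier bounds} If $64p\lambda(K)^2h(t)\le1$, then $\tau_{64p}\ge t$ on $[K,\infty)$, and so
\begin{equation}\label{onelevel}
\Theta_{64p}(3t,J)\le e^3(J\vee K).
\end{equation}
Thus Theorem~\ref{T1} contains \eqref{CXb} up to constants, without concavity. It allows every rough initial condition, including $\delta_0$ in any dimension. It also improves the order in two ways. The exponent $p-1$ accounts for the discrepancy for super-Brownian motion noted in~\cite{CX}. For nearly linear $\rho$, $\Theta$ is much smaller than the right side of \eqref{onelevel}; see Section~\ref{S4}.

\paragraph{What is not proved} We do not identify the constants, and the lower bounds are for flat initial data. When Hypothesis~\ref{Hf} holds only for finite $T$, as for short-range noise in $d=2$, we do not determine the order of the moments as $t\to\infty$.

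\paragraph{Proof strategy} The upper bounds come from a short-time estimate for $(|u|-K)_+$, iterated over a geometric sequence of levels $K$, much as in De Giorgi's method. For the tails we vary the moment order with the level and use exponential weights in time, as in~\cite{FK}. The kernel estimate \eqref{two} is essentially that of Chen and Kim~\cite{CK}.

The lower bound has two stages. First, the mass of $u$ moves to heights of order $L_t$ at no cost. We prove this by adapting the fractional-moment and coarse-graining method for directed polymers~\cite{CV,La}; see~\cite{CCKK} for fractional moments of SHEs. Second, we force each further doubling of the height by a Cameron--Martin shift. Doubling at height $w$ in time of order $\tau_q(w)$ costs a factor $e^{-Cq}$, which explains \eqref{I}.

For the spatial maximum, the localization of~\cite{CJK} relies on Lipschitz coefficients. We instead average the shifted measures over the position of the peak and bound the second moment of the resulting density. This device is standard in detection theory; see~\cite{ABDL}.

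\section{Proof of the main results}\label{S3}

\subsection{Technical lemmas}

Write $\E_s$, $\P_s$ and $\|\cdot\|_{p,s}$ for expectation, probability and $L^p$ norm given $\mathcal F_s$. By the stochastic Fubini theorem, $M_\sigma=P_{t-\sigma}u_\sigma(x)$, $0\le\sigma\le t$, is a continuous martingale with $M_t=u(t,x)$ and
\[
d\langle M\rangle_\sigma=|p_{t-\sigma}(x-\cdot)\rho(u_\sigma)|_f^2\,d\sigma .
\]
Since $f\ge0$, the seminorm $|\cdot|_f$ is monotone on nonnegative functions. For $p\ge2$, the Burkholder--Davis--Gundy inequality~\cite[Theorem B.1]{Kh} and Minkowski's inequality give
\begin{equation}\label{BDG}
\|N\|_p^2\le4p\|\langle N\rangle\|_{p/2},\qquad
\Big\|\int|\Phi_\sigma|_f^2\,d\sigma\Big\|_{p/2}\le\int\big|\,\|\Phi_\sigma\|_p\big|_f^2\,d\sigma,
\end{equation}
for continuous martingales $N$ started at $0$ and random fields $\Phi$. Both also hold conditionally.

For deterministic $g(\sigma,y)$ with $\|g\|^2=\int|g_\sigma|_f^2\,d\sigma<\infty$, the \emph{shift by $g$} is the measure $d\Q=\exp(\iint g\,dW-\|g\|^2/2)\,d\P$. By Girsanov's theorem, $M$ is the sum of a $\Q$-martingale with the same bracket and the drift
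\begin{equation}\label{drift}
\int_0^\cdot P_{t-\sigma}\big[\rho(u_\sigma)\,(f*g_\sigma)\big](x)\,d\sigma .
\end{equation}
If $g$ vanishes before time $s$, the Cauchy--Schwarz inequality gives, for every event $E$,
\begin{equation}\label{CS}
\Q_s(E)^2\le e^{\|g\|^2}\P_s(E).
\end{equation}

Since $h$ is concave, Hypothesis~\ref{Hf} implies $a^{1/\Lambda}h(r)\le h(ar)\le ah(r)$ for $a\ge1$. Under that hypothesis, therefore, $q\lambda(w)^2h(\tau_q(w))=1$ and, for $a\ge1$,
\begin{equation}\label{scale}
\tau_{q/a}\le a^\Lambda\tau_q,\qquad\tau_q(2w)\le4^\Lambda\tau_q(w),\qquad I(a^\Lambda t,z)\le I(t,z)/a .
\end{equation}
For the last inequality, replace $q$ by $1+(q-1)/a$ in \eqref{I}. It lets us absorb constant multiples of $I$ into the time variable.

The following lemmas are proved in Section~\ref{SL}.

\begin{lemma}\label{Lk}
The function $k$ is nonincreasing, $r^{d/2}k(r)$ is nondecreasing, and
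\begin{equation}\label{fp}
2^{-d/2}e^{-|y|^2/r}k(r)\le(f*p_r)(y)\le2^{d/2}k(r).
\end{equation}
If $|y-x|\le\sqrt r$ and $2r\le\sigma\le ar$, then
\begin{equation}\label{har}
p_\sigma(y-\cdot)\ge e^{-1/2}a^{-d/2}p_r(x-\cdot).
\end{equation}
For every nonnegative measure $\nu$,
\begin{equation}\label{two}
\int_0^t|p_{t-s}(x-\cdot)P_s\nu|_f^2\,ds\le4h(t)\,P_t\nu(x)^2 .
\end{equation}
\end{lemma}

\begin{lemma}\label{Lap}
For $p\ge2$, the ratios $\|u(t,x)\|_p/(1+\cJ_+(t,x))$ and $\|u(t,x)\|_{p,s}/(1+P_{t-s}|u_s|(x))$ are bounded by deterministic constants on bounded time intervals.
\end{lemma}

\begin{lemma}[Short times]\label{Ls}
Let $p\ge2$, $s\ge0$ and $64p\lambda(K)^2h(r)\le1$. Put
\[
\pi(t,x)=\P\Big(\sup_{s\le\sigma\le t}|P_{t-\sigma}u_\sigma(x)|\ge K\Big).
\]
Suppose that a nonnegative measure $\nu$ satisfies, for all $t\in(s,s+r]$ and all $x$,
\[
\big\|(|P_{t-s}u_s(x)|-K)_+\big\|_p+K\pi(t,x)^{1/p}\le P_{t-s}\nu(x).
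\]
Then $\|(|u(t,x)|-K)_+\|_p\le2P_{t-s}\nu(x)$ for these $(t,x)$. The same holds conditionally on $\mathcal F_s$. In particular, with $J=P_{t-s}|u_s|(x)$,
\begin{equation}\label{short}
\big\|K\vee|u(t,x)|\big\|_{p,s}\le3(J+K),\qquad\text{and, if }u\ge0,\qquad\E_s(u(t,x)-K)_+^2\le20J(J+K).
\end{equation}
\end{lemma}

The next two lemmas are stated in the setting of Theorem~\ref{T2}.

\begin{lemma}[Free growth]\label{Lfree}
There is $C_1\ge1$ with the following property. If $K\ge1$, $0\le r\le\tau_1(K)$ and $C_1\int_1^{C_1K}\tau_1(w)\dw\le s\le T$, then $X=P_ru_s(x)$ satisfies $\E[X\one_{\{X\ge K\}}]\ge1/2$ for every $x$.
\end{lemma}

\begin{lemma}[Forced growth]\label{Lstep}
There is $q_0\ge1$ with the following property. Let $K\ge1$, $q\ge q_0$, $r=\tau_q(K)\le T$ and $0\le r'\le8^\Lambda r$. For $s\ge0$, put $X=P_ru_s(x)$ and $X'=P_{r'}u_{s+3r}(x)$. There is $\theta>0$, independent of $s$ and $x$, such that $g_\sigma=\theta\one_{[s+2r,s+3r]}(\sigma)p_r(x-\cdot)$ has $\|g\|^2\le Cq$ and, on $\{X\ge K/2\}$,
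\[
\Q_s(X'<K)\le6e^{-cq},\qquad\E_s[X'\one_{\{X'\ge K\}}]\ge e^{-Cq}X .
\]
Here $\Q$ is the shift by $g$.
\end{lemma}

\begin{lemma}[From one point to the maximum]\label{Lsp}
Assume Hypothesis~\ref{HS} and $\mu\equiv1$, and fix $t>0$. Then $u_t$ has a continuous version. Let $z(\ell)$ be nondecreasing.
\begin{enumerate}[(i)]
\item If $\sup_x\P(u(t,x)>z(\ell))\le Ce^{-\ell}$ for large $\ell$, then a.s.\ $S_R\le z(C\log R)+1$ for large $R$.
\item Let $\epsilon>0$. Suppose that for all large $\ell$ there is $g_\sigma=\theta(\sigma)p_{r(\sigma)}$, with $\theta\ge0$, $0<r(\sigma)\le t$ and $\|g\|^2\le\ell$, such that for every $x$ the shift $\Q^x$ by $g_\sigma(\cdot-x)$ satisfies $\Q^x(u(t,x)<z(\ell))\le C_t\ell^{-\epsilon}$. Then a.s.\ $S_R\ge z(c\log R)$ for large $R$.
\end{enumerate}
\end{lemma}

\subsection{Proof of the moment bound---Theorem~\ref{T1}}

Let $K_j=16^jJ$, and let $n$ be the least integer with $\sum_{j=0}^n\tau_{64p}(K_j)\ge t$. If $n\ge1$, monotonicity gives
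\[
\int_J^{K_{n-1}}\tau_{64p}(w)\dw\le\log16\sum_{j=1}^{n-1}\tau_{64p}(K_j)\le3t .
\]
In all cases, then, $K_n\le16\,\Theta_{64p}(3t,J)$. Choose $0=t_0<\dots<t_{n+1}=t$ with $t_{j+1}-t_j\le\tau_{64p}(K_j)$.

The function $V(s,y)=\cJ_+(s,y)+J$ solves the heat equation. Put $b=16$ in general, and $b=16^{1-1/p}$ in the nonnegative case, so that $b\ge4$. At level $K_j$, the quantity $\pi$ of Lemma~\ref{Ls} satisfies
\[
K_j\pi(s,y)^{1/p}\le b^jV(s,y).
\]
In general this holds because $\pi\le1$. In the nonnegative case, Doob's inequality gives $\pi\le\cJ_+/K_j$, and $J^{1-1/p}\cJ_+^{1/p}\le V$.

We claim that $\|(|u(s,y)|-K_j)_+\|_p\le4b^jV(s,y)$ for $t_j<s\le t_{j+1}$. For $j=0$, apply Lemma~\ref{Ls} with $\nu=2(|\mu|+J\,dy)$. For $j\ge1$, the inductive hypothesis and Jensen's and Minkowski's inequalities give
\[
\|(|P_{s-t_j}u_{t_j}(y)|-K_j)_+\|_p\le4b^{j-1}V(s,y)\le b^jV(s,y).
\]
So the lemma applies with $\nu=2b^jV(t_j,\cdot)$, and the claim follows.

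Finally, $V(t,x)\le2J$ and $\|\,|u(t,x)|\wedge K_n\|_p\le b^nJ$. In the nonnegative case the latter follows from $\E(u\wedge K_n)^p\le K_n^{p-1}J$. Hence $\|u(t,x)\|_p\le9b^nJ$, which gives both assertions.\qed

\subsection{Proof of the tail and moment estimates---Theorem~\ref{T2}}

By Theorem~\ref{T1} and \eqref{scale}, there is $C_2$ such that
\begin{equation}\label{second}
\E[u(t,x)^2]\le CL_{C_2t},\qquad\text{and hence}\qquad\E(u(t,x)-z)_+\le CL_{C_2t}/z .
\end{equation}

\medskip\noindent\textbf{Step 1. A recursion in the level.} For $\gamma>0$ and $K\ge1$, let
\[
B(K)=\sup_{s>0,\,y}e^{-\gamma s}\,\E(u(s,y)-K)_+\le1 .
\]
Define $q_\gamma(w)$ as the solution $q$ of $q\lambda(w)^2h(q/\gamma)=1$. It is nondecreasing in $w$. With $A=2+(32e)^2$, we claim that
\begin{equation}\label{rec}
B(AK)\le e^{-q_\gamma(K)/64}B(K)\qquad\text{if }q_\gamma(K)\ge128 .
\end{equation}
Put $p=q_\gamma(K)/64$ and $r=p\log4/\gamma$, so that Lemma~\ref{Ls} applies at level $2K$. At this level, Doob's inequality gives $\pi(s,y)\le e^{\gamma s}B(K)/K$. Let $\omega=2K(B(K)/K)^{1/p}$, and let $\omega_j$ be the supremum of $\|(u(s,y)-2K)_+\|_p$ over $jr<s\le(j+1)r$ and $y\in\R^d$. The lemma, with constant $\nu$, yields
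\[
\omega_j\le2(\omega_{j-1}+4^{j+1}\omega),\qquad\omega_{-1}=0 .
\]
So $\omega_j\le4^{j+2}\omega$, and therefore $\|(u(s,y)-2K)_+\|_p\le16\,\omega e^{\gamma s/p}$. Since
\[
(u-AK)_+\le(u-2K)_+^p\big/((A-2)K)^{p-1},
\]
we obtain $B(AK)\le32^p(A-2)^{1-p}B(K)\le e^{-p}B(K)$. This is \eqref{rec}.

As $B$ is nonincreasing, iterating over $K=1,A,A^2,\dots$ gives
\begin{equation}\label{lap}
\E(u(t,x)-A^2z)_+\le\exp\Big(\gamma t-c\int_1^zq_\gamma(w)\one_{\{q_\gamma(w)\ge128\}}\dw\Big),\qquad z\ge1 .
\end{equation}

\medskip\noindent\textbf{Step 2. The upper bound in (i).} We may assume that the left side of \eqref{lap} is positive. Write it as $e^{1-D}$, so that $D\ge1$. Put $\gamma=D/t$ and $L=L_{C_2t}\wedge z$. By \eqref{second}, $\log(z/L)\le CD$. By \eqref{lap}, the integral there is at most $CD$.

Take $q=1$ on $[1,L]$ and $q=q_\gamma\vee1$ on $(L,z]$. Then $\int_L^zq\,dw/w\le CD$. On $(L,z]$ we have $q\ge q_\gamma$, so $\tau_{q(w)}(w)\le q(w)/\gamma$. Therefore
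\[
\int_1^z\tau_{q(w)}(w)\dw\le C_2t+CD/\gamma\le Ct .
\]
Thus $I(Ct,z)\le CD$. With \eqref{scale}, this proves the upper bound.

\medskip\noindent\textbf{Step 3. Discretization.} Let $q(\cdot)$ be admissible in \eqref{I} for a pair $(t',z')$, with $\int_1^{z'}(q-1)\,dw/w\le\ell$. Let $0\le m<n$ be integers with $2^n\le z'$, and let $q_*\ge q_0$.

By Markov's inequality, each interval $[2^j,2^{j+1}]$ contains a point $w_j$ at which both $q(w)$ and $\tau_{q(w)}(w)$ are at most three times their $dw/w$-averages over that interval. For $m\le j<n$, put
\[
q_j=q_*+\sum_{i=m}^j2^{i-j}q(w_i),\qquad r_j=\tau_{q_j}(2^j),\qquad\text{and let }r_n=0 .
\]
Then $r_j\le\tau_{q(w_j)}(w_j)$ and $q_{j+1}\ge q_j/2$. Using \eqref{scale}, we get
\begin{equation}\label{disc}
\sum_jq_j\le10\ell+(q_*+10)(n-m),\qquad\sum_jr_j\le5t',\qquad r_{j+1}\le8^\Lambda r_j .
\end{equation}
Set $s_n=t$ and $s_j=s_{j+1}-3r_j$. If $t'\le t/30$, then $s_m\ge t/2$. In that case Lemma~\ref{Lstep} applies, with $K=2^j$, to each consecutive pair of the variables $X_j=P_{r_j}u_{s_j}(x)$. The last of these is $X_n=u(t,x)$.

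\medskip\noindent\textbf{Step 4. The lower bound in (i).} Take $t'=t/(30\cdot2^\Lambda C_1)$, $z'=8C_1z$, $\ell=I(t',z')+1$ and $q_*=q_0$. Let $n$ be the least integer with $2^n\ge4z$, and let $m=(n-\lceil2\ell\rceil)_+$. Put $e_j=\E[X_j\one_{\{X_j\ge2^{j-1}\}}]$.

We first show that $e_m\ge1/2$. If $m=0$, this follows from $\E X_0=1$. If $m\ge1$, then $C_12^m\le z'e^{-\ell}$. The set $\{q\ge2\}$ has $dw/w$-measure at most $\ell$, and outside it $\tau_1(w)\le2^\Lambda\tau_{q(w)}(w)$. Since $\tau_1$ is nondecreasing,
\[
C_1\int_1^{C_12^m}\tau_1(w)\dw\le C_1\int_{[1,z']\cap\{q<2\}}\tau_1(w)\dw\le2^\Lambda C_1t'\le s_m .
\]
Lemma~\ref{Lfree} now gives $e_m\ge1/2$.

Lemma~\ref{Lstep} gives $e_{j+1}\ge e^{-Cq_j}e_j$, and $\sum q_j\le C\ell$ by \eqref{disc}. As $2^{n-1}\ge2z$, it follows that
\[
\E(u(t,x)-z)_+\ge e_n/2\ge e^{-C\ell}/4 .
\]
With \eqref{scale}, this proves (i).

\medskip\noindent\textbf{Step 5. Parts (ii) and (iii).} Write $u=u(t,x)$. Part (ii) follows from (i), \eqref{scale}, \eqref{second} and
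\[
\frac{(\E(u-z)_+)^2}{\E u^2}\le\P(u>z)\le\frac2z\,\E(u-z/2)_+ .
\]
The lower bound in (iii) follows from $\E u^p\ge1$ and $\E u^p\ge z^{p-1}\E(u-z)_+$. For the upper bound, take the geometric mean of (i) and \eqref{second}. With \eqref{scale}, this gives constants $C_3$ and $C$ such that, for $L=L_{C_3t}$,
\[
\E(u-C_3z)_+\le C(L/z)^{1/2}e^{-I(C_3t,z)},\qquad z\ge L .
\]
Insert this into $\E u^p=p(p-1)C_3^{p-1}\int_0^\infty z^{p-2}\E(u-C_3z)_+\,dz$, using the bound $1$ for $z<L$. We obtain $\E u^p\le C^p(L^{p-1}+\cM_p(C_3t))$, and $L^{p-1}\le\cM_p(C_3t)$.\qed

\subsection{Proof of the spatial asymptotics---Theorem~\ref{T3}}

By \eqref{scale}, $Z(t,a\ell)\le Z(a^\Lambda t,\ell)$ for $a\ge1$. The upper bound therefore follows from Theorem~\ref{T2}(i) and Lemma~\ref{Lsp}(i).

For the lower bound, let $t'=t/30$, let $\ell$ be large, and put $z'=Z(t',\ell-1)/2$. Choose an admissible $q(\cdot)$ with $\int_1^{z'}(q-1)\,dw/w\le\ell$, and let $y=\log z'$. On a set of $dw/w$-measure at least $y/2$ we have $\tau_{q(w)}(w)\le2t'/y$, and hence $q(w)\ge c_ty^{1/\Lambda}$. It follows that
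\[
y\le C_t\ell^{1-2\epsilon},\qquad\epsilon=1/(2+2\Lambda).
\]
Apply Step 3 above with $m=0$, $n=\lfloor\log_2z'\rfloor$ and $q_*=\ell^\epsilon$. Then $\sum q_j\le C\ell$ for large $\ell$.

We fill the interval $[0,s_0]$ with further steps at level $1$. Put $\bar r=\tau_{q_*}(1)\ge cq_*^{-\Lambda}$, $N=\lceil s_0/(3\bar r)\rceil$ and $r=s_0/(3N)$. For large $\ell$, $r\in[\bar r/2,\bar r]$. Hence $r=\tau_q(1)$ for some $q\in[q_*,2q_*]$, and
\[
r_0\le2r,\qquad Nq\le C_tq_*^{1+\Lambda}=C_t\ell^{1/2}.
\]
Starting from $P_ru_0(x)=1$, apply Lemma~\ref{Lstep} $N$ times with $K=1$ and this $r$, taking $r'=r$ except in the last step, where $r'=r_0$. Then apply it to $X_0,\dots,X_n$. The shifts have disjoint time supports, so their sum $g$ satisfies $\|g\|^2\le C\ell$. Under the shift by $g$,
\[
\Q(u(t,x)<z'/4)\le6(N+n)e^{-c\ell^\epsilon}\le1/\ell .
\]
Lemma~\ref{Lsp}(ii) and \eqref{scale} complete the proof.\qed

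\subsection{Proof for general noise---Theorem~\ref{T4}}

By \eqref{short} and Markov's inequality, $\P(|u(t,x)|>6eK)\le e^{-p}$ whenever $K\ge1$ and $p=(64\lambda(K)^2h(t))^{-1}\ge2$. With Lemma~\ref{Lsp}(i), this gives the upper bounds for the tail probability and for $S_R$. We turn to the lower bounds.

\medskip\noindent\textbf{Step 1. The shift.} Let $\Q$ be the shift by $g_s=\theta p_{t-s}(x-\cdot)$, $0\le s<t$, with $\theta$ large. Then $\|g\|^2=\theta^2h(t)$. Put
\[
H(s)=\theta\int_0^sk(t-\sigma)\,d\sigma,\qquad\Gamma(z)=\int_1^z\frac{dw}{w\lambda(w)},\qquad U_s=\{y:|y-x|\le\sqrt{t-s}\}.
\]
By \eqref{poly} and the monotonicity of $w\lambda(w)$, we have $1+\Gamma(z)\asymp1/\lambda(z)$ for $z\ge1$. Define $m(s)$ by $\Gamma(m(s))=c_*H(s)$, where $c_*>0$ is a small constant fixed in Step 3. Thus $dm=c_*m\lambda(m)\,dH$ and $\lambda(m)\asymp(1+H)^{-1}$.

We have $H(s)\ge\theta sk(t)$, and $h(s)\le(1+\theta s)h(1/\theta)$ by concavity. Therefore
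\begin{equation}\label{eps}
\varepsilon(s):=\lambda(m(s))\sqrt{h(s)}\le C_t\sqrt{h(1/\theta)}\,(1+H(s))^{-1/2}.
\end{equation}
We take $\theta$ so large that $\varepsilon\le1/4$ on $[0,t]$.

\medskip\noindent\textbf{Step 2. The martingale part is small.} Write $u(s,y)=1+D(s,y)+N(s,y)$, where $D\ge0$ is the drift \eqref{drift} and $N$ is the $\Q$-martingale part. Let
\[
v(s)=m(s)\vee\sup_{\sigma\le s,\,y}\|u(\sigma,y)\|_{L^2(\Q)} .
\]
This is finite by Lemma~\ref{Lap} and H\"older's inequality. We have $\|\rho(u(s,y))\|_{L^2(\Q)}\le2v(s)\lambda(v(s))$. By \eqref{fp},
\[
\|D(s,y)\|_{L^2(\Q)}\le C\int_0^sv\lambda(v)\,dH,\qquad\|N(s,y)\|_{L^2(\Q)}\le2\varepsilon(s)v(s)\le v(s)/2 .
\]
Since also $m(s)\le1+c_*\int_0^sv\lambda(v)\,dH$, we get $v(s)\le2+C\int_0^sv\lambda(v)\,dH$. Bihari's inequality gives $\Gamma(v)\le\Gamma(2)+CH$. So $\lambda(v)\ge c\lambda(m)$, and $v\le Cm$ by \eqref{poly}. Hence
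\[
\|N(s,y)\|_{L^2(\Q)}\le C\varepsilon(s)m(s).
\]

\medskip\noindent\textbf{Step 3. The drift is large.} For $y\in U_s$ and $\sigma<s$, the ball $U_\sigma$ contains $y$ and has radius at least $\sqrt{s-\sigma}$. So $P_{s-\sigma}\one_{U_\sigma}(y)\ge c$. Let $\xi(\sigma)$ be the average of $1\wedge(u_\sigma^+/m(\sigma))$ over $U_\sigma$ with weight $p_{s-\sigma}(y-\cdot)$. By \eqref{fp} and Hypothesis~\ref{Hrho}, we can fix $c_*$, depending only on $d$ and $c_0$, so that $D(s,y)\ge\int_0^s\xi\,dm$. Consequently
\[
(m(s)-u(s,y))_+\le\int_0^s(1-\xi)\,dm+|N(s,y)| .
\]
Thus $\psi(s)=\sup_{y\in U_s}\E^\Q(1-u(s,y)^+/m(s))_+$ satisfies
\[
\psi(s)\le\frac1{m(s)}\int_0^s\psi\,dm+C\varepsilon(s).
\]
Gronwall's lemma, \eqref{eps} and $d\log m\le C(1+H)^{-1}dH$ give
\[
\Q(u(t,x)\le m(t)/2)\le2\psi(t)\le C\varepsilon(t)+C\int_0^t\varepsilon\,d\log m\le C_t\sqrt{h(1/\theta)} .
\]

For the tail, choose $\theta$ so that $m(t)=2z$. Then $\theta h(t)\asymp1/\lambda(z)$, so $\theta\to\infty$ as $z\to\infty$. For large $z$, \eqref{CS} gives $\P(u(t,x)>z)\ge\frac14e^{-\theta^2h(t)}$, as required.

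For $S_R$, take $\theta^2=\ell/h(t)$. Then $m(t)\ge c\,\zeta(\ell h(t))$ by \eqref{poly}, and $\sqrt{h(1/\theta)}\le C_t\ell^{-\eta/4}$. So Lemma~\ref{Lsp}(ii) applies.\qed

\subsection{Proofs of technical lemmas}\label{SL}

\begin{proof}[Proof of Lemma~\ref{Lk}]
We have $k(r)=\int p_{2r}\,df=(2\pi)^{-d}\int e^{-r|\xi|^2}\hat f(d\xi)$, which gives both monotonicity statements. By the Cauchy--Schwarz inequality,
\[
(f*p_r)(y)=\langle p_{r/2}(y-\cdot),p_{r/2}\rangle_f\le k(r/2)\le2^{d/2}k(r).
\]
The inequality $|a+b|^2\le2|a|^2+2|b|^2$ gives \eqref{har}. It also gives $p_r(y-\cdot)\ge2^{-d/2}e^{-|y|^2/r}p_{r/2}$, and hence the lower bound in \eqref{fp}.

As a function of $y$, the product $p_{t-s}(x-y)p_s(y-z)$ is $p_t(x-z)$ times a translate of $p_{s(t-s)/t}$. By Minkowski's inequality, the integrand in \eqref{two} is therefore at most $P_t\nu(x)^2k(s(t-s)/t)$. Finally, $\int_0^tk(s(t-s)/t)\,ds\le2\int_0^{t/2}k(s/2)\,ds\le4h(t)$.
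\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lap}]
Write $\rho(u)=\xi_0+\xi_1u$, where $\xi_0=\rho(u)\one_{\{|u|\le1\}}$ and $\xi_1=\rho(u)u^{-1}\one_{\{|u|>1\}}$ are predictable and bounded by $\lambda(1)$. Choose $r$ with $64p\lambda(1)^2h(r)\le1$. On $(s,s+r]$, $u$ is a fixed point of the affine map
\[
v\mapsto P_{t-s}u_s(x)+\int_s^t\!\int p_{t-\sigma}(x-y)(\xi_0+\xi_1v)(\sigma,y)\,W(d\sigma,dy).
\]
By \eqref{BDG} and \eqref{two}, its linear part has norm at most $1/2$ for each of the norms
\[
\sup_{t,x}\frac{\|v(t,x)\|_2}{1+\cJ_+(t,x)}\qquad\text{and}\qquad\sup_{t,x}\Big\|\frac{\|v(t,x)\|_{p,s}}{1+P_{t-s}|u_s|(x)}\Big\|_\infty .
\]
So the Picard iterates started at $0$ converge to $u$ in the first norm and stay bounded in the second. Fatou's lemma gives the conditional bound on $(s,s+r]$. The tower property and Minkowski's inequality extend it to bounded intervals. The case $s=0$ gives the unconditional bound.
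\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ls}]
Put $w(t,x)=\|(|u(t,x)|-K)_+\|_p$ and $M_\sigma=P_{t-\sigma}u_\sigma(x)$. Let $S$ be the minimum of $t$ and the first time $\sigma\ge s$ at which $|M_\sigma|\ge K$. Then
\[
(|M_t|-K)_+\le(|M_s|-K)_++|M_t-M_S| .
\]
Moreover, $\|\one_{\{S<t\}}\rho(u(\sigma,y))\|_p\le\lambda(K)\big(K\pi(t,x)^{1/p}+w(\sigma,y)\big)$. Applying \eqref{BDG} to $M_t-M_S$ and using $2\sqrt{p\,h(r)}\,\lambda(K)\le1/4$, we get
\[
w(t,x)\le P_{t-s}\nu(x)+\frac1{4\sqrt{h(r)}}\Big(\int_s^t|p_{t-\sigma}(x-\cdot)w(\sigma,\cdot)|_f^2\,d\sigma\Big)^{1/2}.
\]
Let $V(t,x)=P_{t-s}\nu(x)+\epsilon(1+\cJ_+(t,x))$, where $\epsilon>0$. By Lemma~\ref{Lap}, $w\le BV$ for some constant $B$. By \eqref{two}, this implies $w\le(1+B/2)V$. Iterating gives $w\le2V$, and we let $\epsilon\downarrow0$. The conditional proof is the same, with $P_{t-s}|u_s|$ in place of $\cJ_+$.

The first bound in \eqref{short} follows by taking $\nu=|u_s|+K$. For the second, take $p=2$. Doob's inequality gives $K\pi^{1/2}\le\sqrt{KJ}\le aJ+K/a$ for every $a>0$. So we may take $\nu=(1+a)u_s+K/a$. Optimizing over rational $a$ gives $w\le2J+4\sqrt{KJ}$, and hence $w^2\le20J(J+K)$.
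\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lfree}]
Let $a(s,r)=\sup_x\E[(P_ru_s(x))^{1/2}]\le1$. For $0\le\sigma\le r\le\tilde r$,
\begin{equation}\label{a}
a(s+\sigma,r-\sigma)\le a(s,r),\qquad a(s,\tilde r)\le C(\tilde r/r)^{d/4}a(s,r).
\end{equation}
The first inequality is Jensen's. For the second, tile $\R^d$ by cubes $\Delta_i$ of side $\sqrt r$ and centers $y_i$. Then $\int_{\Delta_i}u_s\le Cr^{d/2}P_ru_s(y_i)$. Now use subadditivity of the square root and
\[
\sum_i\Big(r^{d/2}\sup_{\Delta_i}p_{\tilde r}(x-\cdot)\Big)^{1/2}\le C(\tilde r/r)^{d/4}.
\]

\medskip\noindent\textbf{Step 1. One level.} We show that for every $\epsilon_0>0$ there are $A\ge1$ and $C'$ such that, if $r=\tau_{1/A}(K)\le T$ with $K\ge1$, then
\begin{equation}\label{contr}
a(s+r,r)\le\epsilon_0\,a(s,r)+C'K^{-1/2}\qquad\text{for all }s\ge0 .
\end{equation}
Fix $x$. For $\sigma\in[s,s+r]$, put $\phi_\sigma=p_{s+2r-\sigma}(x-\cdot)$ and $M_\sigma=\int\phi_\sigma u_\sigma$. Then $\E M_\sigma^{1/2}$ is nonincreasing in $\sigma$, and it is at most $Ca(s,r)$ by \eqref{a}. Let $U$ be the ball of center $x$ and radius $b\sqrt r$. We have $M_\sigma\le G_\sigma+G'_\sigma+G''_\sigma$, where
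\[
G_\sigma=\int_U\phi_\sigma(u_\sigma\wedge K),\qquad G'_\sigma=\int_{U^c}\phi_\sigma u_\sigma,\qquad G''_\sigma=\int\phi_\sigma(u_\sigma-K)_+ .
\]

\emph{The term $G$.} By the Cauchy--Schwarz inequality, \eqref{fp} and Hypothesis~\ref{Hrho},
\[
|\phi_\sigma\rho(u_\sigma)|_f\ge k(r)^{-1/2}\langle\phi_\sigma\rho(u_\sigma),p_r(x-\cdot)\rangle_f\ge c_b\sqrt{k(r)}\,\lambda(K)G_\sigma .
\]
Apply It\^o's formula to $(M_\sigma+\epsilon)^{1/2}$ and let $\epsilon\downarrow0$. With the convention $0/0=0$, this gives
\[
c_b\lambda(K)^2k(r)\int_s^{s+r}\E[G_\sigma^2/M_\sigma^{3/2}]\,d\sigma\le\E M_s^{1/2}.
\]
Hypothesis~\ref{Hf} gives $\lambda(K)^2rk(r)\ge A/\Lambda$. So we may fix $\sigma\in[s+r/2,s+r]$ with $\E[G_\sigma^2/M_\sigma^{3/2}]\le C_bA^{-1}a(s,r)$. By H\"older's inequality,
\[
\E G_\sigma^{1/2}\le\big(\E[G_\sigma^2/M_\sigma^{3/2}]\big)^{1/4}\big(\E M_\sigma^{1/2}\big)^{3/4}\le C_bA^{-1/4}a(s,r).
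\]

\emph{The term $G'$.} On $U^c$ we have $\phi_\sigma\le2^de^{-b^2/8}p_{4r}(x-\cdot)$. So $\E(G'_\sigma)^{1/2}\le Ce^{-b^2/16}a(s,r)$ by \eqref{a}.

\emph{The term $G''$.} Let $0<\epsilon\le1/2$, $K'=\epsilon K$ and $r'=(\epsilon^2/(128A))^\Lambda r$. Then $r'\le r/2$, and $128\lambda(K')^2h(r')\le1$ because $\lambda(K')\le\lambda(K)/\epsilon$. Put $J=P_{r'}u_{\sigma-r'}$. We have $(u-K)_+\le u$ and $(u-K)_+\le2(u-K')_+^2/K$. So \eqref{short}, at level $K'$, gives
\[
\E_{\sigma-r'}(u_\sigma-K)_+\le80\epsilon J+J\one_{\{J>K'\}} .
\]
Tile $\R^d$ by cubes $\Delta_i$ of diameter $\sqrt{r'}$ and centers $y_i$. By \eqref{har}, $J\le Y_i:=CP_{2r'}u_{\sigma-r'}(y_i)$ on $\Delta_i$, and $\E Y_i=C$. Hence $\E[Y_i^{1/2}\one_{\{Y_i>K'\}}]\le C/\sqrt{K'}$. Since $\int\phi_\sigma J=M_{\sigma-r'}$, conditional Jensen gives
\[
\E(G''_\sigma)^{1/2}\le\sqrt{80\epsilon}\,\E M_{\sigma-r'}^{1/2}+\frac C{\sqrt{K'}}\sum_i\Big(\int_{\Delta_i}\phi_\sigma\Big)^{1/2}\le C\sqrt\epsilon\,a(s,r)+\frac{C(r/r')^{d/4}}{\sqrt{\epsilon K}} .
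\]
Now $\E M_{s+r}^{1/2}\le\E M_\sigma^{1/2}$. Choosing first $b$ and $\epsilon$, and then $A$, proves \eqref{contr}.

\medskip\noindent\textbf{Step 2. All levels.} Let $r_j=\tau_{1/A}(2^j)$. By \eqref{scale}, $1\le r_j/r_{j-1}\le4^\Lambda$, a bound that does not involve $A$. By \eqref{a} and \eqref{contr}, we can therefore fix $A$ so that, whenever $r_j\le T$,
\[
a(s+r_j,r_j)\le\tfrac12a(s,r_{j-1})+C'2^{-j/2}.
\]
Starting from $a\le1$, we obtain $a(s,r_m)\le C2^{-m/2}$ for $\sum_{j\le m}r_j\le s\le T$. By \eqref{a},
\[
a(s,r)\le C2^{-m/2}\qquad\text{for }r\le r_m\text{ and }2\sum_{j\le m}r_j\le s\le T .
\]
Choose $m$ with $2^{m+1}\le C_1K<2^{m+2}$. Since $2\sum_{j\le m}r_j\le3A^\Lambda\int_1^{2^{m+1}}\tau_1(w)\dw$, the assumptions of the lemma imply these conditions once $C_1$ is large. Then $\E[X\one_{\{X<K\}}]\le\sqrt K\,a(s,r)\le CC_1^{-1/2}$, which is at most $1/2$ for large $C_1$. As $\E X=1$, the lemma follows.
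\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lstep}]
We work conditionally on $\mathcal F_s$, on the event $\{X\ge K/2\}$. Consider the martingales
\[
N_\sigma=P_{t^*-\sigma}u_\sigma(y),\qquad s\le\sigma\le s^*:=t^*\wedge(s+3r),
\]
where $|y-x|\le\sqrt r$ and $2r\le t^*-s\le(3+8^\Lambda)r$. By \eqref{har}, $N_s\ge c_1X$ for a constant $c_1\in(0,1]$. Let $\theta=(c_2\lambda(K)rk(r))^{-1}$, where $c_2$ is chosen below in terms of $d,\Lambda,c_0$ only. Hypothesis~\ref{Hf} gives $\|g\|^2=\theta^2rk(r)\le\Lambda q/c_2^2$.

Take $p=q/192$. For large $q_0$ we have $p\ge2$, and $64p\lambda(K)^2h(3r)\le1$. By \eqref{short}, \eqref{BDG} and \eqref{two}, the bracket $\langle N\rangle$ accumulated over $[s,s^*]$ satisfies
\[
\|\langle N\rangle\|_{p/2,s}\le C\lambda(K)^2h(r)(N_s+K)^2\le CN_s^2/q .
\]
Markov's inequality and \eqref{CS} give, for a large constant $b$,
\[
\Q_s(\langle N\rangle>bN_s^2/q)\le e^{\|g\|^2/2}(C/b)^{p/4}\le e^{-q}.
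\]
Let $D\ge0$ be the drift \eqref{drift} of $N$ over $[s,s^*]$. The exponential martingale inequality under $\Q$ now yields
\begin{equation}\label{dev}
\Q_s\big(N_{s^*}<N_s/2+D\big)\le e^{-q}+e^{-q/(8b)}\le2e^{-cq}.
\end{equation}

First take $t^*\le s+3r$. Then \eqref{dev} shows that $\Q_s(u(\sigma,y)<c_1K/4)\le2e^{-cq}$ at each point of the cylinder $\mathcal C=[s+2r,s+3r]\times\{|y-x|\le\sqrt r\}$.

Next take $t^*=s+3r+r'$ and $y=x$, so that $N_{s^*}=X'$. The measure $p_{t^*-\sigma}(x-y)\,dy\,d\sigma$ gives $\mathcal C$ mass at least $cr$. By Markov's inequality, outside an event of $\Q_s$-probability at most $4e^{-cq}$, at least half of this mass lies where $u\ge c_1K/4$. In that case \eqref{fp} and Hypothesis~\ref{Hrho} give
\[
D\ge c_2\,\theta\,rk(r)\lambda(K)K=K .
\]
This inequality determines $c_2$. Together with \eqref{dev}, it gives $\Q_s(X'<K)\le6e^{-cq}$.

Enlarge $q_0$ so that $6e^{-cq}\le1/2$. By \eqref{CS}, $\P_s(X'\ge K)\ge\frac14e^{-Cq}$, which proves the last assertion when $X\le2K/c_1$. When $X>2K/c_1$, we have instead
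\[
\E_s[X'\one_{\{X'\ge K\}}]\ge\E_sX'-K\ge c_1X-K\ge c_1X/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lsp}]
The bound $|\nabla p_s|\le Cs^{-1/2}p_{2s}$ gives
\[
\big|\,|p_s(x-\cdot)-p_s(y-\cdot)|\,\big|_f^2\le Ck(s)\min(1,|x-y|^2/s).
\]
Integrate in $s$, splitting at $s=|x-y|$. By \eqref{BDG} and Lemma~\ref{Lap}, $\|u(t,x)-u(t,y)\|_p\le C_{p,t}|x-y|^{\eta/2}$ for $|x-y|\le1$ and all $p\ge2$. By Kolmogorov's criterion, $u_t$ has a continuous version whose $(\eta/4)$-H\"older seminorms on unit balls have uniformly bounded moments of every order.

(i) We argue as in~\cite{CJK}. By the Borel--Cantelli lemma, a.s.\ for all large integers $R$, $u_t$ oscillates by at most $1$ on each cell of $R^{-1}\mathbb Z^d$ that meets $\{|x|\le R\}$. These cells have $O(R^{2d})$ vertices. A union bound with $\ell=(2d+2)\log R$ and a second use of Borel--Cantelli prove (i).

(ii) Let $\nu_R$ be the uniform probability density on $\{|x|\le R\}$, and put $\bar D=\int(d\Q^x/d\P)\,\nu_R(x)\,dx$. Write $g^x_\sigma=g_\sigma(\cdot-x)$ and $a_{xy}=\int\langle g^x_\sigma,g^y_\sigma\rangle_f\,d\sigma\in[0,\ell]$. Since $\nu_R\le Cp_{R^2}$ and $k(t)\int\theta^2\,d\sigma\le\ell$,
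\begin{align*}
\E(\bar D-1)^2&=\iint(e^{a_{xy}}-1)\nu_R(x)\nu_R(y)\,dx\,dy\\
&\le e^\ell\int\theta(\sigma)^2|p_{r(\sigma)}*\nu_R|_f^2\,d\sigma\le C\ell e^\ell\,\frac{k(R^2)}{k(t)} .
\end{align*}
For $R=e^{\ell/\eta}$ this is at most $C_t\ell e^{-\ell}$. Therefore
\[
\P(S_R<z(\ell))\le\E[\bar D\one_{\{S_R<z(\ell)\}}]+\E|\bar D-1|\le C_t\ell^{-\epsilon}+(C_t\ell e^{-\ell})^{1/2}.
\]
This is summable along $\ell=2^j$. The Borel--Cantelli lemma and the monotonicity of $S_R$ prove (ii) with $c=\eta/2$.
\end{proof}

\section{Applications}\label{S4}

We work in the setting of Theorem~\ref{T2}, with $p\ge2$ and $t\le T$.

\begin{proposition}\label{PA}
\begin{enumerate}[(i)]
\item Under \eqref{poly}, $\ c^p\zeta(ph(t))^{p-1}\le\E[u(t,x)^p]\le C^p\zeta(ph(t))^{p-1}$.
\item In general, let $y>0$ solve $p\lambda(e^y)^2h(t/y)=1$. Then $cy-C\le\log\|u(t,x)\|_p\le Cy+C$.
\item Suppose that $h(t)=at^\kappa$, and put $G(z)=\int_1^z\lambda(w)^{-2/(1+\kappa)}\dw$. Then for $z\ge1$,
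\[
\frac{G(z)^{1+\kappa}}{h(t)}-\log z\le I(t,z)\le\frac{G(z)^{1+\kappa}}{h(t)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The upper bound follows from Theorem~\ref{T1} and \eqref{onelevel}. For the lower bound, we may assume $z=\zeta(ph(t))>1$, so that $p\lambda(z)^2h(t)=1$. Take $q(w)=1+Ap(w/z)^\delta$ with $A\ge C_0^2$. By \eqref{poly} and the concavity of $h$, $\tau_{q(w)}(w)\le C_0^2A^{-1}(w/z)^\delta t$. For large $A$ this gives $I(ct,z)\le Ap/\delta$. Now apply Theorem~\ref{T2}(iii).

(ii) The equation says that $y\tau_p(e^y)=t$. By monotonicity and \eqref{scale}, $\log\Theta_{64p}(3t,1)\le Cy$, which gives the upper bound. For $z=e^{c'y}$ with $c'$ small, the constant $q=p/2$ is admissible for $(ct,z)$. Hence $\cM_p(ct)\ge z^{p/2}$.

(iii) Here $\tau_q=(aq\lambda^2)^{-1/\kappa}$. By H\"older's inequality, $\int_1^z\tau_{q(w)}(w)\dw\le t$ implies $\int_1^zq\,dw/w\ge G(z)^{1+\kappa}/h(t)$. Equality holds for a multiple $q^*$ of $\lambda^{-2/(1+\kappa)}$, and $1+q^*$ is admissible.
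\end{proof}

Now let the noise be space-time white with $d=1$, so that $\kappa=1/2$, or of Riesz type $f(x)=|x|^{-\sigma}$ with $0<\sigma<2\wedge d$, so that $\kappa=1-\sigma/2$. Theorem~\ref{T2} and Proposition~\ref{PA}(iii) give
\[
-\log\P(u(t,x)>z)\asymp G(z)^{1+\kappa}/t^\kappa\qquad\text{as }z\to\infty .
\]
In this estimate and those below, the implied constants do not depend on $p$ or $t$. The spatial estimates hold almost surely as $R\to\infty$.

\paragraph{I.} Let $\rho(u)=|u|/(r+|u|)^{1-\alpha}$ with $r\ge0$ and $0\le\alpha<1$. For all $p\ge2$ and $t>0$,
\[
c^p(1+pt^\kappa)^{\frac{p-1}{2(1-\alpha)}}\le\E[u(t,x)^p]\le C^p(1+pt^\kappa)^{\frac{p-1}{2(1-\alpha)}},\qquad S_R\asymp(t^\kappa\log R)^{\frac1{2(1-\alpha)}} .
\]
For $r=0$, $\alpha=1/2$ and white noise, this recovers the moment estimates of~\cite{HWXZ} for flat data. It also gives the order of the lower bound of~\cite{MP} without their additional assumption.

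\paragraph{II.} Let $\rho(u)=|u|[\log(e+u^2)]^{-\beta}$ with $\beta\ge0$. For $pt^\kappa\ge C$,
\[
\log\|u(t,x)\|_p\asymp(pt^\kappa)^{\frac1{\kappa+2\beta}},\qquad\log S_R\asymp(t^\kappa\log R)^{\frac1{1+\kappa+2\beta}} .
\]
For white noise the exponents are $2/(1+4\beta)$ and $2/(3+4\beta)$. The upper bounds summarized in~\cite{CX} have exponents $\min\{2,1/(2\beta)\}$ and $\min\{2/3,1/(1+2\beta)\}$, which are strictly larger for every $\beta>0$. In particular, the true orders have no transition at $\beta=1/4$.

\paragraph{III.} Let $\rho(u)=|u|\exp(-\beta(\log\log(e+u^2))^\gamma)$ with $\beta,\gamma>0$. For $pt^\kappa\ge C$, we have $\log\|u(t,x)\|_p\asymp y_1$ and $\log S_R\asymp y_2$, where
\[
y_1^\kappa e^{2\beta(\log y_1)^\gamma}=pt^\kappa,\qquad y_2^{1+\kappa}e^{2\beta(\log y_2)^\gamma}=t^\kappa\log R .
\]

\appendix
\section{The hypothesis on the noise cannot be dropped}\label{SA}

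\begin{proposition}
Let $d=3$, $f(x)=(1+|x|^2)^{-1}$, $\mu\equiv1$ and $\rho(u)=|u|[\log(e+u^2)]^{-\beta}$ with $\beta>0$. For every $c>0$, as $t\to\infty$,
\[
\log\E[u(t,x)^2]\lesssim(\log t)^{\frac1{1+2\beta}},\qquad\text{whereas}\qquad\log\cM_2(ct)\gtrsim(\log t)^{\frac1{2\beta}} .
\]
Here $\cM_2$ is defined from the unmodified function $h$. Thus the lower bound in Theorem~\ref{T2}(iii) cannot hold for all times under Dalang's condition alone.
\end{proposition}

\begin{proof}
We have $h(t)\asymp\log t$ for large $t$, so $\tau_1(e^y)\le C\exp(Cy^{2\beta})$. Hence $\log\cM_2(ct)\ge\log L_{ct}\gtrsim(\log t)^{1/(2\beta)}$.

Since $\rho$ is Lipschitz and $\rho(0)=0$, the solution is nonnegative~\cite{CH}. Choose $K$ with $\epsilon=\lambda(K)^2\le1/4$, and let $\Phi(t,x,x')=\E[(u(t,x)+K)(u(t,x')+K)]$. The It\^o isometry gives
\[
\Phi(t,x,x')\le(1+K)^2+\epsilon\int_0^t\!\iint p_{t-s}(x-y)p_{t-s}(x'-y')f(y-y')\Phi(s,y,y')\,dy\,dy'\,ds .
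\]
Let $\Psi(t,x)=\big((1+6t+|x|^2)/(1+|x|^2)\big)^\epsilon$, so that $\Psi(0,\cdot)=1$. Direct differentiation gives
\[
(\partial_t-\Delta)\log\Psi\ge2\epsilon f,\qquad|\nabla\log\Psi|^2\le4\epsilon^2f .
\]
Hence $(\partial_t-\Delta)\Psi\ge\epsilon f\Psi$, and $(1+K)^2\Psi(t,x-x')$ satisfies the reverse of the integral inequality above. All these functions are bounded on bounded time intervals, so Gronwall's lemma gives
\[
\E[u(t,x)^2]\le(1+K)^2(1+6t)^{\lambda(K)^2}.
\]
Since $\lambda(K)\asymp(\log K)^{-\beta}$, the choice $\log K=(\log t)^{1/(1+2\beta)}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABDL} L. Addario-Berry, N. Broutin, L. Devroye and G. Lugosi. On combinatorial testing problems. \emph{Ann. Statist.} 38 (2010).
\bibitem{CCKK} L. Chen, M. Cranston, D. Khoshnevisan and K. Kim. Dissipation and high disorder. \emph{Ann. Probab.} 45 (2017).
\bibitem{CH} L. Chen and J. Huang. Comparison principle for stochastic heat equation on $\R^d$. \emph{Ann. Probab.} 47 (2019).
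\bibitem{CK} L. Chen and K. Kim. Nonlinear stochastic heat equation driven by spatially colored noise: moments and intermittency. \emph{Acta Math. Sci.} 39 (2019).
\bibitem{CX} L. Chen and P. Xia. Asymptotic properties of stochastic partial differential equations in the sublinear regime. \emph{Ann. Probab.} 54 (2026). Comparisons refer to arXiv:2306.06761 (June 2023).
\bibitem{XC} X. Chen. Spatial asymptotics for the parabolic Anderson models with generalized time-space Gaussian noise. \emph{Ann. Probab.} 44 (2016).
\bibitem{CV} F. Comets and V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} 2 (2006).
\bibitem{CJK} D. Conus, M. Joseph and D. Khoshnevisan. On the chaotic character of the stochastic heat equation, before the onset of intermittency. \emph{Ann. Probab.} 41 (2013).
\bibitem{CJKS} D. Conus, M. Joseph, D. Khoshnevisan and S.-Y. Shiu. On the chaotic character of the stochastic heat equation, II. \emph{Probab. Theory Related Fields} 156 (2013).
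\bibitem{Da} R. C. Dalang. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \emph{Electron. J. Probab.} 4 (1999).
\bibitem{FK} M. Foondun and D. Khoshnevisan. Intermittence and nonlinear parabolic stochastic partial differential equations. \emph{Electron. J. Probab.} 14 (2009).
\bibitem{HWXZ} Y. Hu, X. Wang, P. Xia and J. Zheng. Moment asymptotics for super-Brownian motions. arXiv:2303.12994.
\bibitem{Kh} D. Khoshnevisan. \emph{Analysis of Stochastic Partial Differential Equations}. CBMS 119, Amer. Math. Soc., 2014.
\bibitem{La} H. Lacoin. New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.} 294 (2010).
\bibitem{MP} C. Mueller and F. Pu. Spatial fluctuation for stochastic heat equation with H\"older coefficients. arXiv:2510.00807.
\bibitem{Wa} J. B. Walsh. An introduction to stochastic partial differential equations. Lecture Notes in Math. 1180, Springer, 1986.
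\bibitem{Z} Ya. B. Zeldovich, S. A. Molchanov, A. A. Ruzmaikin and D. D. Sokoloff. Self-excitation of a nonlinear scalar field in a random medium. \emph{Proc. Natl. Acad. Sci. USA} 84 (1987).
\end{thebibliography}

\end{document}
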